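# Minimax Optimal Active Learning for Computer Experiments with Low-Order Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Song and Joseph (2025) proposed an active learning procedure that starts from a screening design and fits a Gaussian process with the multiplicative inverse multiquadric (MIM) kernel. They expected it to exploit low-dimensional structure, but gave no error bound. We prove that it does, at the optimal rate. Let $f$ be an analytic function of $d$ inputs whose interactions involve at most $q$ inputs at a time. Choose each run by maximum posterior variance, and re-estimate all kernel parameters by maximum likelihood after every run. With a small enough nugget and a suitable bound on the length scales, the procedure reaches and certifies uniform accuracy $\varepsilon$ within $O(\{d\log(1/\varepsilon)\}^q)$ runs as $\varepsilon\to0$. The constant does not depend on $d$, and the number of runs is polynomial in $d$ for every $\varepsilon$. The model is not told $q$. We show that no deterministic algorithm has a better rate, and that the accuracy guarantee fails if the initial design does not exhibit the interaction order. With the Gaussian kernel, certifying the same accuracy can take exponentially many runs for an additive function, whatever the design and length scales.

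# 1 Introduction

The number of runs needed to emulate a general smooth function grows exponentially with the number of inputs. Computer experiments with many inputs are nevertheless often successful. The usual explanation is that few inputs matter and that their high-order interactions are negligible. These are the principles of effect sparsity and effect hierarchy (Wu and Hamada, 2021). This article asks whether active learning with a stationary Gaussian process (GP) takes advantage of such structure without having it built into the model.

Let $f$ be a function on $[0,1]^d$, with responses $\mathbf y=(f(\mathbf x_1),\dots,f(\mathbf x_n))'$. Given a correlation kernel $K$ and a nugget $\eta$, put
$$\mathbf K=(K(\mathbf x_i,\mathbf x_l))_{i,l\le n},\qquad \mathbf A=\mathbf K+\eta\mathbf I,\qquad \mathbf r(\mathbf x)=(K(\mathbf x,\mathbf x_i))_{i\le n}.$$
The kriging predictor and its variance are
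$$\hat y_n(\mathbf x)=\hat\mu+\mathbf r(\mathbf x)'\mathbf A^{-1}(\mathbf y-\hat\mu\mathbf 1),\qquad s_n^2(\mathbf x)=\frac{Q_n}{n}P_n^2(\mathbf x),\qquad P_n^2(\mathbf x)=1-\mathbf r(\mathbf x)'\mathbf A^{-1}\mathbf r(\mathbf x).\tag{1}$$
Here $\hat\mu=\mathbf 1'\mathbf A^{-1}\mathbf y/\mathbf 1'\mathbf A^{-1}\mathbf 1$ and $Q_n=(\mathbf y-\hat\mu\mathbf 1)'\mathbf A^{-1}(\mathbf y-\hat\mu\mathbf 1)$, so that $\hat\mu$ and $Q_n/n$ are the maximum likelihood estimates of the mean and variance. The ALM criterion (MacKay, 1992) places the next run where $s_n$ is largest.

Song and Joseph (2025) combined ALM with a screening design and the MIM kernel
$$K_\lambda(\mathbf x,\mathbf x')=\prod_{j=1}^d\Big(1+\frac{(x_j-x_j')^2}{\theta_j^2}\Big)^{-\alpha},\qquad \lambda=(\alpha,\theta_1,\dots,\theta_d),\tag{2}$$
which had appeared in Mak and Joseph (2017). They found large gains over the Gaussian kernel and attributed them in part to effect hierarchy. Their theorems identify the limit of the ALM criterion as the length scales tend to zero, and do not bound the emulation error. Their motivating example, the Levy function, is a sum of univariate functions. A method that knew this would need a number of runs proportional to $d$. The model (2) has no additive component, so it must discover the structure through the estimate of $\lambda$.

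Two issues make this hard to prove. The first is feedback. The estimate of $\lambda$ determines the design, which determines the next estimate, and the kernel that the procedure needs lies at the edge of the parameter space. The second is reliability. A model that has wrongly dismissed an interaction can report a small variance while making a large error.

Existing results do not resolve either issue. For a fixed kernel, ALM is the $P$-greedy algorithm, whose rate is governed by the widths of the native space (De Marchi et al., 2005; Santin and Haasdonk, 2017; Neumayer et al., 2026). Analyses with estimated parameters keep them in a compact set and show that estimation need not do harm (Bull, 2011; Teckentrup, 2020; Wang, 2026). Their rates involve the full dimension. Adaptive rates are known for Bayesian regression with noise and a passive design, with a prior on the length scale (van der Vaart and van Zanten, 2009) or directly on the additive structure (Yang and Tokdar, 2015). Low-order functions can also be recovered by methods built for that purpose (Kuo et al., 2010; DeVore et al., 2011; Duvenaud et al., 2011). Finally, it is known that product kernels assign decreasing weights to higher interactions (Sloan and Woźniakowski, 1998; Joseph, 2006). That observation is our starting point.

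We prove that maximum likelihood drives $\alpha$ toward zero, and that ALM then attains the minimax rate for the true interaction order. To our knowledge, this is the first proof that refitting a stationary kernel by maximum likelihood during active learning removes the curse of dimensionality. The function need not belong to the native space of any kernel in the family.

Section 2 describes the procedure and states the main theorem. Section 3 gives the lower bounds, Section 4 applies the results to benchmark functions, and Section 5 concludes. The proofs are in Appendices A and B.

# 2 Methodology

Fix $\bar\alpha>0$ and $0<\theta_-\le\theta_+$. Starting from an initial design of size $n_0$, the procedure repeats two operations for $n=n_0,n_0+1,\dots$

1. Choose $\lambda_n=(\alpha_n,\boldsymbol\theta_n)$ by maximum likelihood over $(0,\bar\alpha]\times[\theta_-,\theta_+]^d$. Any value whose likelihood is at least half the supremum is allowed.
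2. Using $\lambda_n$, compute $v_n=\max_{\mathbf x}s_n(\mathbf x)$ and evaluate $f$ at any maximizer $\mathbf x_{n+1}$.

This is the emulation loop of Song and Joseph (2025), with two changes. We remove their numerical lower bound $\alpha\ge0.01$, and we study small nuggets instead of fixing $\eta=10^{-6}$.

Let $\mathcal F_q(\rho,W)$ be the class of functions
$$f(\mathbf x)=\sum_{u\subset\{1,\dots,d\},\ |u|\le q}f_u(\mathbf x_u),\qquad \sum_u\sup|f_u|\le W.$$
Each $f_u$ is real for real arguments and holomorphic on the set where every coordinate is within distance $\rho$ of $[0,1]$, and the supremum is over that set. Every real-analytic function of interaction order at most $q$ belongs to some $\mathcal F_q(\rho,W)$. If it is entire, $\rho$ can be arbitrarily large.

## 2.1 Screening designs

The initial design has one task in our analysis, which is to exhibit an interaction of the highest order present. Take disjoint groups $G_1,\dots,G_q$ of inputs and two points $\mathbf a,\mathbf b$. For $S\subset\{1,\dots,q\}$, let $\mathbf x_S$ agree with $\mathbf b$ on $\bigcup_{i\in S}G_i$ and with $\mathbf a$ elsewhere. We call
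$$\Delta=\sum_S(-1)^{|S|}f(\mathbf x_S)$$
a *contrast of order $q$*. It uses $2^q$ runs and vanishes for every function of lower order. The elementary effects of a one-factor-at-a-time (OFAT) design, such as the MOFAT design of Xiao et al. (2023), are contrasts of order one.

A nonzero contrast is cheap to obtain by random grouping, an idea familiar from group screening (Watson, 1961) and color coding (Alon et al., 1995). Suppose that $f$ is analytic of order exactly $q$, so that its mixed derivative in some $q$ distinct inputs is not identically zero. Assign the inputs to $q$ groups at random, and draw $\mathbf a$ and $\mathbf b$ uniformly. With probability $q!/q^q$, those inputs fall in different groups. Then $\Delta$ is a nonzero analytic function of $(\mathbf a,\mathbf b)$, so $\Delta\ne0$ almost surely. If only a bound $\bar q\ge q$ is known, one can include $t$ such designs of each order up to $\bar q$. This costs fewer than $t2^{\bar q+1}$ runs for any $d$, and fails with probability at most $(1-q!/q^q)^t$.

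## 2.2 The MIM kernel

The relevant feature of (2) is its behavior for small $\alpha$. Each factor equals $1-\alpha\log(1+t^2/\theta^2)+O(\alpha^2)$. An interaction among $r$ inputs therefore has prior variance of order $\alpha^r$, while $\boldsymbol\theta$ remains free to control smoothness. The Gaussian kernel has only its length scales for both purposes. It cannot suppress $x_1x_2$ without suppressing $x_1^2$ or $x_2^2$.

If $q$ were known, one could fix $\alpha=\eta^{1/(q+1)}$, which pushes the interactions of order above $q$ down to the level of the nugget. Our main result shows that the likelihood achieves the same rate without this knowledge.

**Theorem 1.** *Fix $q\ge1$ and constants*
$$0<c\le\frac{\theta_-}{1200(q+1)^3\theta_+},\qquad \rho\ge\frac{51q\,\theta_+}{c}.$$
*There are $C_0$ and $L_0$, depending only on $q,c,\bar\alpha,\theta_-,\theta_+$, with the following property. Let $d\ge q$, $W\ge1$, and*
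$$L:=\log(1/\eta)\ \ge\ \max\{L_0,\ d^{q+2},\ \log^2W\}.$$
*Let $f$ be uniformly within $\sqrt\eta$ of a member of $\mathcal F_q(\rho,W)$. Suppose that $n_0\le(dL)^q$ and that two initial responses differ by at least $1/W$. Put $N=\lceil C_0(dL)^q\rceil$.*

*(a) The procedure has $v_n\le\eta^{2c}$ for some $n\le N$.*

*(b) Suppose also that the initial design contains a contrast of order $q$ with $|\Delta|\ge1/W$. Then $\|f-\hat y_n\|_\infty\le\eta^{c}$ for every $n\le N$ with $v_n\le\eta^{2c}$.*

To obtain accuracy $\varepsilon$, choose the nugget with $\eta^c\le\varepsilon$ and stop as soon as $v_n\le\eta^{2c}$. With the largest admissible nugget, the number of runs is at most a constant times
$$\big(d\,\max\{\log(1/\varepsilon),\ d^{q+2},\ \log^2W\}\big)^q.$$
An upper bound on $q$ suffices for choosing $c$ and a valid nugget. The same runs also serve for optimization, because any minimizer of $\hat y_n$ is within $2\varepsilon$ of the global minimum value of $f$.

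The condition on $\rho$ asks the length scales to be small compared with the radius of analyticity. Any analytic function satisfies it for a small enough $\theta_+$, with $\theta_+/\theta_-$ held fixed. An entire function satisfies it for every $\theta_+$.

Effect sparsity gives a further saving. Suppose that $f\in\mathcal F_q(\rho,W)$ has only $s\ge q$ active inputs. By analyticity, an OFAT design with uniformly drawn levels identifies them almost surely in $d+1$ runs. After dropping the other inputs, Theorem 1 applies with $s$ in place of $d$. The total cost as $\varepsilon\to0$ is then $d+O(\{s\log(1/\varepsilon)\}^q)$.

The proof of (a) turns the feedback to advantage. While $\alpha_n$ is not small, the points chosen by ALM are far from being predictable from one another. We show that this remains true under later fitted kernels, even though their length scales differ. The determinant in the likelihood then forces $\alpha_n$ down. Once $\alpha_n$ is small, only about $(dL)^q$ directions have appreciable variance, and ALM exhausts them. For (b), the observed contrast forces the estimated variance up to order $\alpha_n^{-q}$, which is the scale on which the error must be measured.

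# 3 Lower bounds

## 3.1 Arbitrary algorithms

**Theorem 2.** *Let $1\le q\le d$. Consider any deterministic algorithm, sequential or not, that evaluates a function $F$ at $n$ points. There is $h\in\mathcal F_q(\rho,1)$ that vanishes at those points and satisfies*
$$\|h\|_\infty\ge c_1n^{-1/2}\exp(-C_1n^{1/q}/d),$$
*where $c_1,C_1>0$ depend only on $q$ and $\rho$. The algorithm's uniform error is at least this large for $F+h$ or for $F-h$.*

For small $\varepsilon$, accuracy $\varepsilon$ therefore requires at least a constant times $\{d\log(1/\varepsilon)\}^q$ runs. Theorem 1 matches this in both $d$ and $\varepsilon$. The lower bound holds even for algorithms that know $q$, and the functions $F\pm h$ have the same screening results as $F$.

Theorem 2 also shows that the contrast in Theorem 1(b) cannot be omitted. Fix $d\ge2$ and run the procedure on an additive $F$. It stops after $O(L)$ runs with $v_n\le\eta^{2c}$. Now apply Theorem 2 with $q=2$. One of the second-order functions $F\pm h$ produces the identical run and has error at least $\exp(-C\sqrt L)$. For small $\eta$, this exceeds every fixed power of $\eta$.

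## 3.2 The Gaussian kernel

**Theorem 3.** *Let $f(\mathbf x)=\sum_{j=1}^d\cos(\pi x_j)$. Use (1) with the kernel $\exp\{-\sum_j(x_j-x_j')^2/\theta_j^2\}$, any $\boldsymbol\theta\in(0,\infty)^d$, any nugget, and any design of size $n$. If $k\ge1$ and $n<\binom{d+k}{k}$, then*
$$\max\{\|f-\hat y_n\|_\infty,\ v_n\}\ \ge\ \frac{(131k)^{-k}}{4(n+1)}.$$

The design and the length scales may depend on the data in any way. For small $\varepsilon$, take $k=\lfloor\log(1/\varepsilon)/\{3\log\log(1/\varepsilon)\}\rfloor$. An emulator whose error and posterior standard deviation are both at most $\varepsilon$ needs
$$n\ge\min\Big\{\tbinom{d+k}{k},\ \tfrac14\varepsilon^{-1/2}-1\Big\}.$$
For fixed $d$, this grows like $\{\log(1/\varepsilon)/\log\log(1/\varepsilon)\}^d$, against $d\log(1/\varepsilon)$ for the MIM kernel. At $\varepsilon=\exp(-d^3)$ with $d$ large, the Gaussian kernel needs at least $2^d$ runs and the MIM kernel needs $O(d^4)$. The theorem concerns stopping correctly. It does not assert that the error alone is large for every design.

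# 4 Application: benchmark functions

The following functions from the study of Song and Joseph (2025) are entire, so Theorem 1 applies to them for any fixed range of length scales.

| Function | Order $q$ | Sufficient initial design | Runs as $\varepsilon\to0$ |
|---|---|---|---|
| Levy | 1 | any design with two different responses | $O(d\log(1/\varepsilon))$ |
| Rastrigin | 1 | any design with two different responses | $O(d\log(1/\varepsilon))$ |
| Friedman | 2 | a $2^2$ factorial in $x_1,x_2$ with nonzero contrast | $O(d^2\log^2(1/\varepsilon))$ |

For the Friedman function, the term $10\sin(\pi x_1x_2)$ is the only interaction. An OFAT design does not in general supply its contrast, so the theory suggests adding a few small factorials to the screening stage.

# 5 Conclusions

The MIM kernel, maximum likelihood and ALM together attain the minimax rate for analytic functions with low-order interactions. The exponent $\alpha$ lets the model find the interaction order, and the screening design makes its stated accuracy reliable. The Gaussian kernel admits no comparable guarantee.

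The results have limits. The constants are poor, and the nugget required is far smaller than those used in floating-point arithmetic. The guarantee applies at the stopping time, and we do not claim that the error decreases at every step. We assume global maximization of the variance and near-global maximization of the likelihood. It remains open whether the same adaptation holds for expected improvement, or for components of finite smoothness with length scales allowed to tend to zero.

# A Proof of Theorem 1

## A.1 Conventions

We may assume $\rho=51q\theta_+/c$. The letter $C$ denotes constants that depend only on $q,c,\bar\alpha,\theta_\pm$. All $o(\cdot)$ and $O(\cdot)$ terms refer to $L\to\infty$. They are uniform over $d\le L^{1/(q+2)}$, $W\le e^{\sqrt L}$, $n\le N$, the parameters and the design. Inequalities are asserted for $L\ge L_0$. Put
$$\kappa=\frac1{10(q+1)},\qquad \xi=(L^{q/(q+1)}+d)\log^2L.$$
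Then
$$\log N=O(\log L),\qquad d\log L=o(\xi),\qquad d\,\xi=o(L).$$

Let $\|\cdot\|_\lambda$ be the native space norm of $K_\lambda$. We use four standard facts:
$$P_n(\mathbf x)=\max\Big\{g(\mathbf x):\ \|g\|_\lambda^2+\eta^{-1}\sum_{i\le n}g(\mathbf x_i)^2\le1\Big\},\tag{3}$$
$$Q_n\le\mathbf y'\mathbf A^{-1}\mathbf y=\min_g\Big\{\|g\|_\lambda^2+\eta^{-1}\sum_{i\le n}(y_i-g(\mathbf x_i))^2\Big\},\tag{4}$$
$$P_n^2(\mathbf x)=\Big\|K_\lambda(\cdot,\mathbf x)-\sum_iw_iK_\lambda(\cdot,\mathbf x_i)\Big\|_\lambda^2+\eta|\mathbf w|^2,\qquad \mathbf w=\mathbf A^{-1}\mathbf r(\mathbf x),\tag{5}$$
$$(\mathbf a'\mathbf y)^2\le Q_n\,\mathbf a'\mathbf A\mathbf a\quad\text{if }\mathbf a'\mathbf 1=0.\tag{6}$$
With $t=\sum_i|w_i|$, (5) gives $P_n^2\ge(1-t)_+^2+\eta t^2/n\ge\eta/(2n)$. Applying (6) to the two initial responses that differ gives $Q_n\ge1/(6W^2)=e^{-o(L)}$.

## A.2 Approximation lemmas

A one-dimensional factor of (2) is the characteristic function $\varphi$ of $\omega=\sqrt{2V}Z/\theta$, where $V\sim\mathrm{Gamma}(\alpha,1)$ and $Z\sim\mathcal N(0,1)$ are independent. The variable $\omega$ and its density $S$ satisfy
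$$\Pr(|\omega|>\eta^2)\le C\alpha L,\qquad \Pr(|\omega|>T)\le Ce^{-\theta_-T/2},\qquad S(\omega)\ge C^{-1}\alpha e^{-3\theta_+|\omega|}.\tag{7}$$
The first bound follows from the truncation inequality $\Pr(|\omega|>2/u)\le2\max_{|t|\le u}\{1-\varphi(t)\}$ and $1-\varphi(t)\le\alpha\log(1+t^2/\theta^2)$. The second follows from $\mathbb Ee^{\theta\omega/2}=(4/3)^\alpha$. For the third, restrict the mixture to $V\in[t,2t]$ with $t=\max(1,\theta|\omega|)$, and use $1/\Gamma(\alpha)\ge\alpha/C$.

Write $S_\lambda$ for the product of these spectral measures. The native functions are $g(\mathbf x)=\int e^{i\boldsymbol\omega'\mathbf x}\psi\,dS_\lambda$, and $\|g\|_\lambda$ is the least $L^2(S_\lambda)$ norm of such a $\psi$.

Let $\mathcal B(r,T)$ be the set of functions $\operatorname{Re}\int e^{i\boldsymbol\omega'\mathbf x}dm(\boldsymbol\omega)$, where $m$ is a complex measure of total variation at most one, carried by frequencies in $[-T,T]^d$ with at most $r$ nonzero coordinates. This set does not depend on $\lambda$. The next two lemmas use it to pass from one fitted kernel to another. Distances are in the uniform norm on the cube.

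**Lemma 1.** *If $\|g\|_\lambda\le1$, then*
$$\operatorname{dist}(g,\mathcal B(r,T))\le L^{Cd}\big(\alpha^{(r+1)/2}+e^{-\theta_-T/4}+\eta^2\big).$$
*The first term may be omitted when $r=d$.*

*Proof.* Discard the frequencies that have a coordinate larger than $T$ in modulus, or more than $r$ coordinates larger than $\eta^2$ in modulus. By (7), their measure is at most $Cde^{-\theta_-T/2}+(C\alpha dL)^{r+1}$, and the second set is empty if $r=d$. By the Cauchy–Schwarz inequality, the error is at most the square root of this measure. In the remaining frequencies, round every coordinate of modulus at most $\eta^2$ to zero. This costs at most $d\eta^2$. The resulting measure has total variation at most $\int|\psi|\,dS_\lambda\le1$. ∎

**Lemma 2.** *For $h\in\mathcal B(r,T)$ and every $\lambda$, there is $g$ with*
$$\|g-h\|_\infty\le d\eta^2,\qquad \|g\|_\lambda^2\le L^{Cd}\big(e^{3\theta_+T}/\alpha\big)^r.$$

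*Proof.* We first approximate $e^{i\omega x}$ in one variable. Let $w(x)=e^{-x^2}\sum_{j\le k}x^{2j}/j!$ with $k=\lceil2L\rceil$. On $[0,1]$ we have $0\le1-w\le1/(k+1)!\le\eta^2$.

The functions $(2^j/j!)^{1/2}x^je^{-x^2}$ are orthonormal for the kernel $e^{-t^2}$ (Steinwart et al., 2006). So $w$ has squared norm $\sum_{j\le k}\binom{2j}{j}4^{-j}\le k+1$ for that kernel, whose spectral density is $G(\omega')=(4\pi)^{-1/2}e^{-\omega'^2/4}$. By (7),
$$\sup_{\omega'}\frac{G(\omega'-\omega)}{S(\omega')}\le\frac{Ce^{3\theta_+|\omega|}}{\alpha}.$$
Hence $e^{i\omega x}w(x)$ has squared MIM norm at most $CLe^{3\theta_+|\omega|}/\alpha$.

For $\omega=0$ we can remove the factor $1/\alpha$. If the first bound in (7) exceeds $1/2$, then $1/\alpha\le CL$ and the squared norm above is at most $CL^2$. Otherwise use the function $x\mapsto\mathbb E(e^{i\omega x}\mid|\omega|\le\eta^2)$. It is within $\eta^2$ of $1$ and has squared norm at most $2$.

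All these approximants have modulus at most one on $[0,1]$. Under tensor products their errors add and their norms multiply. Integrate against $m$ and take the real part. ∎

**Lemma 3.** *There is a space $\mathcal V$, independent of $\lambda$, and an integer $D$ with $\dim\mathcal V\le D$ and $(dL)^q\le D\le C(dL)^q$, such that*
$$\operatorname{dist}(g,\mathcal V)\le L^{Cd}\big(\alpha^{(q+1)/2}+\eta\big)\|g\|_\lambda .$$
*The first term may be omitted when $q=d$.*

*Proof.* Apply Lemma 1 with $r=q$ and $T=4L/\theta_-$. Replace each exponential by its Taylor polynomial of degree $M=\lceil e^2qT+2L\rceil$. Since $|\boldsymbol\omega'\mathbf x|\le qT$, the error is at most $e^{-M}\le\eta^2$. Let $\mathcal V$ be spanned by the monomials of degree at most $M$ that involve at most $q$ inputs, and take $D=(1+dM)^q$. ∎

**Lemma 4.** *For every $\lambda$ there is $g$ with $\|f-g\|_\infty\le2\sqrt\eta$ and $\|g\|_\lambda^2\le\alpha^{-q}\eta^{-c}e^{o(L)}$. Consequently, for $n\le N$,*
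$$Q_n\le\mathbf y'\mathbf A^{-1}\mathbf y\le\alpha^{-q}\eta^{-c}e^{o(L)}.\tag{8}$$

*Proof.* We use the classical cutoffs of Ehrenpreis (see Hörmander, 1983). Let $k=\lceil L\rceil$. Let $\chi$ be the indicator of $[-\rho/4,1+\rho/4]$ convolved with $k$ uniform densities on centered intervals of length $\rho/(2k)$. Then $\chi=1$ on $[0,1]$, it vanishes outside $[-\rho/2,1+\rho/2]$, and $|\chi^{(j)}|\le(4k/\rho)^j$ for $j\le k$.

Put $F_u=f_u\prod_{j\in u}\chi(x_j)$. Cauchy's estimates and Leibniz's rule give $|\partial_j^kF_u|\le(6k/\rho)^k\sup|f_u|$. Therefore
$$|\hat F_u(\boldsymbol\omega)|\le C\sup|f_u|\,\min\big\{1,\ (6k/\rho|\boldsymbol\omega|_\infty)^k\big\}.$$
Truncate the Fourier inversion integral at $T=17L/\rho\ge6ek/\rho$ and sum over $u$. The result lies in $CWL^q\mathcal B(q,T)$, and the truncation error is at most $CWL^q\eta$. Now apply Lemma 2, noting that $e^{3q\theta_+T}=\eta^{-c}$. The bound (8) follows from (4). ∎

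**Lemma 5.** *If $q<d$, then $\max_{\mathbf x}P_n^2(\mathbf x)\ge\alpha^{q+1}e^{-\xi}$ for every $\lambda$ and every design with $n\le N$ points.*

*Proof.* Consider the orthogonal functions $\prod_{j\in u}\cos(\pi m_jx_j)$ with $|u|=q+1$ and $1\le m_j\le M$. There are at least $\{dM/(q+1)\}^{q+1}$ of them, which exceeds $N$ for some $M=O(L^{q/(q+1)})$. A combination $h$ of $n+1$ of them, with unit coefficient vector, vanishes on the design. It has $\|h\|_\infty\ge\|h\|_2=2^{-(q+1)/2}$ and lies in $\sqrt{n+1}\,\mathcal B(q+1,\pi M)$. Lemma 2 gives $g$ with $\|g-h\|_\infty\le\eta$ and $\|g\|_\lambda^2\le\alpha^{-(q+1)}e^{o(\xi)}$. Use a multiple of $g$ in (3). ∎

## A.3 The points selected by ALM

From now on, quantities with index $n$ are computed with $\lambda_n$. Put $p_n=\max_{\mathbf x}P_n(\mathbf x)=P_n(\mathbf x_{n+1})$. Let $h_n$ be the maximizer in (3) at $\mathbf x_{n+1}$, divided by $p_n$. Then
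$$h_n(\mathbf x_{n+1})=1,\qquad \|h_n\|_\infty\le1,\qquad \|h_n\|_{\lambda_n}\le1/p_n,\qquad |h_n(\mathbf x_i)|\le\sqrt\eta/p_n\quad(i\le n).\tag{9}$$
The next lemma adapts the triangular determinant argument used for greedy algorithms by Binev et al. (2011) and DeVore et al. (2013). Put $\zeta=N^{-2-1/\kappa}$, so that $\log(1/\zeta)=O(\log L)$.

**Lemma 6.** *Let $I$ be a set of $m\le N$ steps. Suppose that $\sqrt\eta/p_i\le\zeta/2$ and $\|g_i-h_i\|_\infty\le\zeta/2$ for $i\in I$. Then the matrix $\mathbf G=(g_i(\mathbf x_{l+1}))_{i,l\in I}$ has at least $(1-\kappa)m$ singular values that are at least $\zeta$.*

*Proof.* By (9), the entries of $\mathbf G$ are within $\zeta$ of those of a triangular matrix $\mathbf U$ with unit diagonal and entries in $[-1,1]$. The singular values $\sigma_1\ge\dots\ge\sigma_m$ of $\mathbf U$ are at most $m$ and have product one. Thus $1\le m^{j-1}\sigma_j^{m-j+1}$. For $j=\lceil(1-\kappa)m\rceil$ this gives $\sigma_j\ge N^{-1/\kappa}$. Passing from $\mathbf U$ to $\mathbf G$ changes each singular value by at most $N\zeta$, and $N^{-1/\kappa}-N\zeta\ge\zeta$. ∎

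## A.4 Proof of part (a)

Suppose that $v_n>\eta^{2c}$ for all $n_0\le n\le N$. Put $N_0=\lceil D/\kappa\rceil$ and $c_0=8c$. The hypothesis on $c$ reads
$$15(q+1)^2(\theta_+/\theta_-)\,c_0\le\kappa.\tag{10}$$
Call step $n$ *small* if $\alpha_n\le\eta^{c_0}$, *large* if $\alpha_n>e^{-4\xi}$, and *medium* otherwise.

**Step 1: consequences of maximum likelihood.** After profiling out the mean and variance, maximizing the likelihood amounts to minimizing
$$\Psi_n(\lambda)=\log Q_n+n^{-1}\log\det(\mathbf I+\mathbf K/\eta).$$
Compare $\lambda_n$ with any $\lambda^*$ having $\alpha^*=\eta^{1/(q+1)}$. By Lemma 3, the unit ball for $\lambda^*$ is within $\delta=2L^{Cd}\sqrt\eta$ of $\mathcal V$. Its restriction to the design is the ellipsoid $\{\mathbf K^{1/2}\mathbf z:|\mathbf z|\le1\}$. Hence all but $D$ eigenvalues of $\mathbf K$ are at most $n\delta^2=\eta e^{o(L)}$, and the others are at most $n$.

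For $n\ge N_0$, the determinant term in $\Psi_n(\lambda^*)$ is therefore at most $\kappa L+o(L)$. By (8) and $q/(q+1)=1-10\kappa$,
$$\Psi_n(\lambda_n)\le\Psi_n(\lambda^*)+O(1)\le(1-10\kappa+c+\kappa)L+o(L)\le(1-8\kappa)L.$$
The determinant term is nonnegative and $\log Q_n\ge-o(L)$. So for $N_0\le n\le N$ the fitted model satisfies
$$\eta Q_n\le\eta^{8\kappa},\qquad \log\det(\mathbf I+\mathbf K/\eta)\le(1-7\kappa)nL.\tag{11}$$

**Step 2: at most $2D$ steps in $[N_0,N]$ are small.** At any step $n$ in this range, $v_n>\eta^{2c}$ gives $1/p_n\le\eta^{-2c}\sqrt{Q_n}$. By (11), $\sqrt\eta/p_n\le\eta^{4\kappa-2c}\le\zeta/2$. If the step is small, then Lemma 3, (8) and (11) give
$$\operatorname{dist}(h_n,\mathcal V)\le L^{Cd}\eta^{-2c}\sqrt{Q_n}\,\big(\alpha_n^{(q+1)/2}+\eta\big)\le e^{o(L)}\eta^{-2c}\big(\eta^{4c-c/2}+\sqrt\eta\big)\le\zeta/2.$$
Apply Lemma 6 to these steps with $g_n\in\mathcal V$. The matrix $\mathbf G$ has rank at most $D$, so their number is at most $D/(1-\kappa)\le2D$.

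If $q=d$, the term $\alpha_n^{(q+1)/2}$ is absent and the argument bounds the number of all steps in $[N_0,N]$. This is a contradiction once $N\ge N_0+2D$. So assume $q<d$.

**Step 3: transfer to a later kernel.** Let $i<n$. Call step $i$ *usable at time $n$* in either of two cases:

- step $i$ is medium and step $n$ is not small;
- steps $i$ and $n$ are both large.

We claim that $\sqrt\eta/p_i\le\zeta/2$ for a usable step, and that there is $g_i$ with
$$\|g_i-h_i\|_\infty\le\zeta/2,\qquad \|g_i\|_{\lambda_n}^2\le\eta^{-\kappa}.\tag{12}$$
By Lemma 5,
$$1/p_i\le B_i:=\alpha_i^{-(q+1)/2}e^{\xi/2}\le\eta^{-(q+1)c_0/2}e^{\xi/2}\le\eta^{-1/4}.$$
This proves the first assertion, and (9) gives $\|h_i\|_{\lambda_i}\le B_i$.

In the first case, apply Lemma 1 under $\lambda_i$ with $r=q+1$ and $T=4(q+1)c_0L/\theta_-$. The distance from $h_i$ to $B_i\mathcal B(r,T)$ is at most
$$L^{Cd}\big(e^{\xi/2}\alpha_i^{1/2}+B_i\eta^{(q+1)c_0}+B_i\eta^2\big)\le e^{-\xi},$$
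because $\alpha_i\le e^{-4\xi}$. Now apply Lemma 2 under $\lambda_n$, using $\alpha_n>\eta^{c_0}$. It gives $g_i$ with
$$\log\|g_i\|_{\lambda_n}^2\le\big\{2(q+1)+12(q+1)^2\theta_+/\theta_-\big\}c_0L+o(L)\le\kappa L,$$
by (10).

In the second case, $B_i\le e^{(2q+3)\xi}$. Apply Lemma 1 with $r=d$ and $T=4(2q+5)\xi/\theta_-$. The distance is again at most $e^{-\xi}$. Since $\alpha_n>e^{-4\xi}$, Lemma 2 gives $\log\|g_i\|_{\lambda_n}^2=O(d\xi)=o(L)$.

In both cases the total error is at most $e^{-\xi}+B_id\eta^2\le\zeta/2$. This proves (12).

**Step 4: fewer than $(1-\kappa)n$ steps are usable at any time $n\in[N_0,N]$.** Suppose that $m\ge(1-\kappa)n$ steps are usable. Let $\mathbf K_I$ be the principal submatrix of the kernel matrix for $\lambda_n$ on their points. For every vector $\mathbf a$, (12) gives
$$\mathbf a'\mathbf K_I\mathbf a=\sup_{\|g\|_{\lambda_n}\le1}\Big\{\sum_{l\in I}a_lg(\mathbf x_{l+1})\Big\}^2\ge\frac{\eta^\kappa}{m}\,|\mathbf G\mathbf a|^2.$$
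By Lemma 6 and eigenvalue interlacing, $\mathbf K$ has at least $(1-\kappa)m$ eigenvalues that are at least $\eta^\kappa\zeta^2/N$. Hence
$$\log\det(\mathbf I+\mathbf K/\eta)\ge(1-\kappa)^2n\{(1-\kappa)L-o(L)\}>(1-7\kappa)nL,$$
which contradicts (11).

**Step 5: counting.** Put $N_1=\lceil2N_0/\kappa\rceil$ and $N_2=\lceil2N_1/\kappa\rceil$. Choose $C_0$ so that $N\ge N_2+2D$.

Suppose that a step $n\in[N_1,N]$ is large. Then every earlier step that is not small is usable. By Step 2, at most $N_0+2D\le2N_0\le\kappa n$ design points are initial points or come from small steps. This contradicts Step 4, so no step from $N_1$ onward is large.

Suppose next that a step $n\in[N_2,N]$ is medium. All but $N_1+2D\le2N_1\le\kappa n$ design points then come from medium steps, which are usable. This again contradicts Step 4.

Every step in $[N_2,N]$ is therefore small. There are more than $2D$ of them, contrary to Step 2. This proves (a). ∎

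## A.5 Proof of part (b)

Let $n\le N$ with $v_n\le\eta^{2c}$, and write $\alpha=\alpha_n$. Let $\mathbf a$ now denote the coefficient vector of the contrast. The kernel is a product over the groups, so $\mathbf a'\mathbf K\mathbf a$ is a product of $q$ factors. Each is twice one minus a correlation, and is at most $C\alpha d$. By (6),
$$Q_n\ge\frac{W^{-2}}{(C\alpha d)^q+2^q\eta}\ge\frac{e^{-o(L)}}{\max(\alpha^q,\eta)}.\tag{13}$$
If $\alpha^q<\eta$, then (13) and $P_n^2\ge\eta/(2n)$ give $v_n\ge e^{-o(L)}>\eta^{2c}$. So $\alpha^q\ge\eta$ and $Q_n\ge\alpha^{-q}e^{-o(L)}$.

Since $\mathbf 1'\mathbf A^{-1}\mathbf 1\ge1/2$, the Cauchy–Schwarz inequality and (8) give
$$|\hat\mu|\le\alpha^{-q/2}\eta^{-c/2}e^{o(L)}\le\eta^{-1}.$$
Approximate $f$ by Lemma 4, and approximate the constant function $1$ by Lemma 2 with $r=0$. This gives $f-\hat\mu=g+e$ with
$$\|g\|_{\lambda_n}\le\alpha^{-q/2}\eta^{-c/2}e^{o(L)},\qquad \|e\|_\infty\le3\sqrt\eta.$$
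The prediction error at $\mathbf x$ is $(g+e)(\mathbf x)-\sum_iw_i(g+e)(\mathbf x_i)$. By (5) and $\sqrt\eta\le\sqrt{2n}\,P_n$,
$$|f(\mathbf x)-\hat y_n(\mathbf x)|\le\big(\|g\|_{\lambda_n}+9\sqrt n\big)P_n(\mathbf x)\le\eta^{-c/2}e^{o(L)}s_n(\mathbf x)\le\eta^{c}.\qquad∎$$

# B Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Put $M=\lfloor qn^{1/q}/d\rfloor+1$. There are $\binom dqM^q\ge(dM/q)^q>n$ functions $\prod_{j\in u}\cos(\pi m_jx_j)$ with $|u|=q$ and $1\le m_j\le M$. A combination $h_0$ of $n+1$ of them, with unit coefficient vector, vanishes at the evaluated points. By orthogonality, $\|h_0\|_\infty\ge2^{-q/2}$. Each product is bounded by $e^{q\pi\rho M}$ on the complex neighborhood. Thus
$$h=(n+1)^{-1/2}e^{-q\pi\rho M}h_0$$
belongs to $\mathcal F_q(\rho,1)$ and has the stated size. The algorithm makes the same evaluations and returns the same output for $F+h$ and $F-h$. ∎

*Proof of Theorem 3.* We may assume $\|f-\hat y_n\|_\infty\le(2k)^{-k}/4$. Put $\Theta=\max(1,\theta_1,\dots,\theta_d)$ and $g=\hat y_n-\hat\mu$. The native norm of $g$ is at most $\sqrt{Q_n}$.

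We first bound $Q_n$ from below. Take the $k$th difference in coordinate $j$ with step $1/(2k)$. At a suitable starting point in $[0,1/2]$, its modulus for $f$ is at least
$$\{2\sin(\pi/4k)\}^k/\sqrt2\ge k^{-k}/\sqrt2.$$
Its modulus for $g$ is then at least $k^{-k}/3$. On the other hand, the spectral distribution in coordinate $j$ is $\mathcal N(0,2/\theta_j^2)$, so $|\partial_j^kg|\le\sqrt{Q_n}\,(2k)^{k/2}\theta_j^{-k}$. Hence $\sqrt{Q_n}\ge\theta_j^kk^{-k/2}/3$. Also $\sqrt{Q_n}\ge\|g\|_\infty\ge1/3$, since $f$ has range $2d$. Together,
$$\sqrt{Q_n}\ge\Theta^kk^{-k/2}/3.\tag{14}$$

We next bound $P_n$ from below. The functions
$$\prod_j(2^{m_j}/m_j!)^{1/2}(x_j/\theta_j)^{m_j}e^{-x_j^2/\theta_j^2}$$
are orthonormal in the native space, and more than $n$ of them have $\sum_jm_j\le k$. A unit combination $h$ of $n+1$ of these vanishes on the design. Some multi-index $\mathbf m$ has coefficient at least $(n+1)^{-1/2}$ in modulus.

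Set $x_j=0$ outside the support of $\mathbf m$, and $x_j=t_j\min(1,\theta_j)$ with $t_j\in[0,1]$ on the support. Then $h$ is a Gaussian factor, which is at least $e^{-k}$, times a polynomial in $\mathbf t$. This polynomial has degree at most $k$ in at most $k$ variables. Its coefficient of $\mathbf t^{\mathbf m}$ is at least $(n+1)^{-1/2}\Theta^{-k}k^{-k/2}$ in modulus.

Every coefficient of such a polynomial is at most $48^k$ times its supremum. Indeed, its expansion in shifted Chebyshev polynomials has at most $4^k$ terms. Each has a coefficient at most $2^k$ times the supremum, and each Chebyshev product has monomial coefficients whose moduli sum to at most $6^k$. Therefore
$$\max_{\mathbf x}P_n(\mathbf x)\ge\|h\|_\infty\ge(n+1)^{-1/2}\Theta^{-k}k^{-k/2}(48e)^{-k}.$$
Multiplying by $\sqrt{Q_n/n}$ and using (14) gives $v_n\ge(131k)^{-k}/\{3(n+1)\}$. ∎
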